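\documentclass[11pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[Operator Kawada--It\^o--Greenleaf theorem]{The Operator Kawada--It\^o--Greenleaf Theorem and Toeplitz Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
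\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
We classify the completely contractive $B(H)$-valued idempotent measures on a locally compact group $G$, with no restriction on $G$ or on the Hilbert space $H$. A translation-invariant orthogonal projection on $L^2(G,H)$ is convolution by such a measure exactly when its Toeplitz operators commute. The irreducible idempotents are given by explicit integral kernels, parametrized by a probability measure on $G$ and an irreducible representation of its right stabilizer. The positive idempotents are the integrals of Haar measures against a spectral measure on the space of compact subgroups. These results contain Greenleaf's theorem and Jabbari's matrix Kawada--It\^o theorem, and remove both positivity and finite dimension from the hypotheses of the latter. By an entropy argument we also show that the matrix Kawada--It\^o theorem holds on every Hausdorff topological group.
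\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An idempotent probability measure on a locally compact group $G$ is the Haar probability $m_K$ of a compact subgroup $K$ \cite{KawadaIto,Kelley,Pym}. Greenleaf \cite{Greenleaf} replaced positivity by a norm condition: an idempotent complex measure of norm one is $\chi m_K$, where $\chi$ is a character of $K$. Recently Jabbari \cite{Jabbari} kept positivity and allowed matrix coefficients. He proved that the values of a positive $M_n$-valued idempotent commute, so that
\begin{equation}\label{eq:haar}
 \mu=\sum_{j=1}^r m_{K_j}\otimes E_j
\end{equation}
with pairwise orthogonal projections $E_j$.

We prove the common extension of these theorems, with coefficients acting on an arbitrary Hilbert space $H$. The hypothesis is that the integration map $C_0(G)\to B(H)$ is \emph{completely contractive}. Every positive idempotent satisfies it, and for $H=\C$ it is Greenleaf's hypothesis. The answer is considerably richer than either special case. On $G=\mathbb Z$, for instance,
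\begin{equation}\label{eq:Z}
 \mu=\frac12\begin{pmatrix}\delta_0&\delta_{-1}\\ \delta_1&\delta_0\end{pmatrix}
\end{equation}
is a completely contractive idempotent. Its values do not commute, and its support is not a union of compact subgroups.

\subsection*{The classification theorem}
Let $\PP$ be the space of Radon probability measures on $G$, with the action $g\cdot\nu=\nu*\delta_{g^{-1}}$. The stabilizer $K_\nu$ of $\nu$ is compact. Given a unitary representation $\rho$ of $K_\nu$, put
\begin{equation}\label{eq:model}
\begin{gathered}
 H_{\nu,\rho}=\{\xi\in L^2(G,\nu;H_\rho):\ \xi(\,\cdot\,k)=\rho(k)^{-1}\xi\ \text{ for all }k\in K_\nu\},\\
 \bigl(\mu_{\nu,\rho}(f)\xi\bigr)(x)=\int_G f(xy^{-1})\,\xi(y)\,d\nu(y).
\end{gathered}
\end{equation}
Write $T_\mu$ for left convolution by $\mu$ on $L^2(G,H)$ and $M_f$ for multiplication by $f$. The following statement collects Theorems~\ref{thm:toeplitz}, \ref{thm:classification} and~\ref{thm:positive} and Corollary~\ref{cor:matrix}.

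\medskip\noindent\textbf{Classification Theorem.}
{\itshape Let $G$ be a locally compact group and $H$ a Hilbert space.
\begin{enumerate}
\item[(a)] An operator $T$ on $L^2(G,H)$ equals $T_\mu$ for a completely contractive idempotent $\mu$ if and only if $T$ is an orthogonal projection commuting with right translations and the operators $TM_fT$, $f\in C_0(G)$, commute.
\item[(b)] Up to unitary equivalence and a zero summand, completely contractive idempotents correspond bijectively to systems of imprimitivity on $\PP$. The irreducible ones are exactly the measures $\mu_{\nu,\rho}$ with $\rho$ irreducible.
\item[(c)] If $\dim H<\infty$, the completely contractive idempotents are, up to unitary equivalence, the direct sums of a zero block and of blocks
\begin{equation}\label{eq:block}
 \Bigl[\sqrt{p_ip_j}\;\delta_{x_i}*(\rho\, m_K)*\delta_{x_j^{-1}}\Bigr]_{i,j=1}^m .
\end{equation}
Here $K$ is a compact subgroup, $\rho$ is a finite-dimensional unitary representation of $K$, the cosets $x_iK$ are distinct, $p_i>0$ and $\sum_ip_i=1$.
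\item[(d)] The positive $B(H)$-valued idempotents are exactly the measures
\[
 \mu(D)=\int m_K(D)\,dE(K),
\]
where $E$ is a regular projection-valued measure on the space of compact subgroups of $G$. The measure $E$ is unique.
\end{enumerate}}
\medskip

For $H=\C$, part (c) is Greenleaf's theorem. For $H=\C^n$, part (d) is \eqref{eq:haar}. The hypothesis is sharp in two senses: part (a) fails for merely contractive measures, and it fails for completely bounded norm $1+\varepsilon$ (Remark~\ref{rem:sharp}).

\subsection*{Why the Toeplitz operators commute}
Complete contractivity gives a factorization $T_\mu=\bV^*\bW$. The contractions $\bV$ and $\bW$ intertwine multiplication operators with two commuting representations of $C_0(G)$, which record the position after and before a step of the convolution. If $T_\mu$ is idempotent, $\bV$ and $\bW$ agree on its range. The two orders of multiplying Toeplitz operators then become compressions of the same operator.

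Conversely, commuting Toeplitz operators define a positive operator measure on $G\times G$. Its dilation, written in the coordinates $(s,st^{-1})$, recovers the factorization and hence the measure. The same commutative algebra provides the spectral measure on $\PP$ in part (b).

\subsection*{Haar decomposition without local compactness}
For matrix coefficients, convolution of Radon measures makes sense on any Hausdorff topological group. We prove that \emph{\eqref{eq:haar} describes all positive matrix idempotents on every such group} (Theorem~\ref{thm:topological}). A new ingredient is needed, since the group may have no nontrivial continuous unitary representation \cite{HererChristensen}. An entropy inequality shows that $\tr\mu$ is not singular to its translate by $y$, for $\tr\mu$-almost every $y$. This supplies enough weakly Borel representations to force commutativity.

\subsection*{Relation to existing work and scope}
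The closest results are those of Jabbari and Greenleaf stated above. From \cite{Jabbari} we take the idea of treating $T_\mu$ as a compressed unitary and using equality in the Cauchy--Schwarz inequality. We also reuse the tensor product argument of that paper in Section~\ref{sec:topological}. Scalar contractive idempotents on quantum groups are studied in \cite{NSSS}. The scalar case of Theorem~\ref{thm:topological} is due to Tortrat \cite{Tortrat}; see also \cite[Proposition~2.2]{BCHR}.

Several tools are classical. Covariant dilations of positive operator measures appear in \cite{Cattaneo,Scutaru}. Commutative covariant measures and their relation to Mackey's theorem were studied by Ali \cite{Ali}. The functional used in Lemma~\ref{lem:entropy} is a form of Shannon's rate-distortion function, which was applied to compact groups in \cite{Harremoes}.

We do not classify idempotents of arbitrary norm. Outside locally compact groups we treat only positive matrix measures.

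Section~\ref{sec:setting} fixes notation, and Section~\ref{sec:basic} contains the dilation lemmas. The Classification Theorem is proved in Section~\ref{sec:idempotents}. Section~\ref{sec:topological} treats general topological groups.

\section{Setting and conventions}\label{sec:setting}

Until Section~\ref{sec:topological}, $G$ is locally compact, with left Haar measure and modular function $\Delta$, and group representations are unitary and strongly continuous. No separability is assumed. On $L^2(G,H)=L^2(G)\otimes H$ we write
\[
 \lambda(g)F(s)=F(g^{-1}s),\qquad r(g)F(s)=\Delta(g)^{1/2}F(sg),\qquad M_fF=fF.
\]
With $R_gf(s)=f(sg)$ one has $r(g)M_fr(g)^*=M_{R_gf}$. On functions on $G\times G$, $R_g$ translates both variables. Products of measures are Radon products.

An \emph{operator measure} is a map $\mu$ from the Borel sets of $G$ to $B(H)$ whose coefficients $\langle\mu(\cdot)\xi,\eta\rangle$ are finite complex Radon measures. We write $\mu(f)=\int f\,d\mu$. The measure is \emph{completely contractive}, or \emph{completely bounded}, if $f\mapsto\mu(f)$ has that property on $C_0(G)$. By the extension and factorization theorems of Wittstock and Paulsen \cite[Theorems~8.2 and~8.4]{Paulsen}, $\mu$ is completely contractive if and only if
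\begin{equation}\label{eq:factor}
 \mu(D)=V^*P(D)W
\end{equation}
for a regular spectral measure $P$ on a Hilbert space $N$ and contractions $V,W:H\to N$. Completely bounded measures correspond to bounded $V,W$. A positive measure has the form \eqref{eq:factor} with $V=W$ and $V^*V=\mu(G)$, by Naimark's theorem.

Decompose $N$ into cyclic subspaces $L^2(G,\nu_\iota)$ for $P$. Given a representation $\pi$, let $U_\pi$ be multiplication by $y\mapsto\pi(y)$ on
\[
 H_\pi\otimes N=\bigoplus_\iota L^2(G,\nu_\iota;H_\pi).
\]
This is a unitary operator. Strong measurability causes no difficulty, because each $\nu_\iota$ is carried by a $\sigma$-compact set. The operator $A_\pi=(I\otimes V^*)U_\pi(I\otimes W)$ satisfies
\begin{equation}\label{eq:coeff}
 \langle A_\pi(a\otimes\xi),b\otimes\eta\rangle
 =\int_G\langle\pi(y)a,b\rangle\,d\langle\mu(y)\xi,\eta\rangle,
\end{equation}
so it depends only on $\mu$ and $\pi$. We put $T_\mu=A_\lambda$; this operator commutes with $r$. The coefficients of $\lambda$ span a dense subspace of $C_0(G)$. Hence $T_\mu$ determines $\mu$, and for a bounded operator $X:H\to H'$,
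\begin{equation}\label{eq:intertwine}
 X\mu(\cdot)=\mu'(\cdot)X\iff (I\otimes X)T_\mu=T_{\mu'}(I\otimes X).
\end{equation}

\begin{definition}
A completely bounded measure is \emph{idempotent} if $A_\pi^2=A_\pi$ for every representation $\pi$. It is \emph{essential} if its values have no nonzero common null vector. It is \emph{irreducible} if it is nonzero and its values have no nontrivial common reducing subspace.
\end{definition}

For matrix measures, $\mu\mapsto A_\pi$ is multiplicative for the convolution $(\mu*\mu')_{ab}=\sum_c\mu_{ac}*\mu'_{cb}$, so idempotence means exactly $\mu*\mu=\mu$. In general it is this equation tested on the Fourier--Stieltjes algebra. Lemma~\ref{lem:regular} shows that the regular representation suffices for completely contractive measures.

Let $\mathcal S$ be the vaguely compact space of positive Radon measures on $G$ of mass at most one. The action $g\cdot\nu=\nu*\delta_{g^{-1}}$ on $\mathcal S$ is jointly continuous. The mass is lower semicontinuous, so $\PP$ is a Borel subset. A \emph{spectral measure on $\PP$} is a regular spectral measure $E$ on $\mathcal S$ with $E(\PP)=I$. A \emph{system of imprimitivity} on a $G$-space is a triple $(L,u,E)$, where $u$ is a representation on $L$ and $E$ is a regular spectral measure with $u(g)E(B)u(g)^*=E(g\cdot B)$.

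We use Mackey's theorem in the following form \cite[Ch.~6]{Folland}.

\begin{theorem}[Imprimitivity theorem]\label{thm:mackey}
\leavevmode
\begin{enumerate}
\item[(a)] Let $K$ be a compact subgroup. Every system of imprimitivity on $G/K$ is equivalent to the system induced by a representation $\rho$ of $K$. That system acts on
\[
 \{\zeta\in L^2(G,H_\rho):\ \zeta(\,\cdot\,k)=\rho(k)^{-1}\zeta\ \text{ for all }k\in K\}
\]
by left translations and by multiplication by functions on $G/K$. The class of $\rho$ is unique, and the system is irreducible if and only if $\rho$ is.
\item[(b)] Let $v$ be a representation of $G$ and $\alpha$ a nondegenerate representation of $C_0(G)$ with $v(g)\alpha(f)v(g)^*=\alpha(R_gf)$. Then $(v,\alpha)$ is equivalent to $(r,M)$ on some $L^2(G,N)$. The operators $L^2(G,H)\to L^2(G,N)$ intertwining both $r$ and $M$ are those of the form $I\otimes X$.
\end{enumerate}
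\end{theorem}

\section{Elementary dilation lemmas}\label{sec:basic}

\begin{lemma}\label{lem:equality}
If $\bV,\bW$ are contractions between Hilbert spaces and $T=\bV^*\bW$ is idempotent, then $T$ is an orthogonal projection and $\bV T=\bW T$.
\end{lemma}

\begin{proof}
A contractive idempotent on a Hilbert space is self-adjoint. If $T\xi=\xi$, then
$\|\bV\xi-\bW\xi\|^2\le2\|\xi\|^2-2\operatorname{Re}\langle T\xi,\xi\rangle=0$.
\end{proof}

For a completely contractive measure \eqref{eq:factor} we always take
\begin{equation}\label{eq:VW}
 \bV=I\otimes V,\qquad \bW=U_\lambda(I\otimes W),\qquad\text{so that}\quad T_\mu=\bV^*\bW .
\end{equation}

\begin{lemma}\label{lem:regular}
A completely contractive measure with $T_\mu^2=T_\mu$ is idempotent.
\end{lemma}

\begin{proof}
We first show that $\mu(G)^2=\mu(G)$. Fix $\xi\in H$ and compact sets $C,C_0$, the latter of positive Haar measure. For compact $D$ let $F_D=T_\mu(\mathbf1_D\otimes\xi)$, so that $F_D(s)=V^*P(sD^{-1})W\xi$. As $D$ increases to $G$, regularity of $P$ gives $F_D(s)\to\mu(G)\xi$ uniformly on $C^{-1}C_0$.

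By Lemma~\ref{lem:equality}, $\bW F_D=\bV F_D$. Apply $M_{\mathbf1_{C_0}}\otimes P(C)$. The left side then depends only on the restriction of $F_D$ to $C^{-1}C_0$. The right side depends only on its restriction to $C_0$, where the convergence is also uniform. In the limit,
\[
 \mathbf1_{C_0}\otimes P(C)W\mu(G)\xi=\mathbf1_{C_0}\otimes P(C)V\mu(G)\xi .
\]
Since $C$ is arbitrary, $W\mu(G)=V\mu(G)$. Moreover $T_\mu=\bV^*\bW T_\mu=(I\otimes V^*V)T_\mu$, whence $V^*V\mu=\mu$. Therefore $\mu(G)^2=V^*W\mu(G)=V^*V\mu(G)=\mu(G)$.

For a general $\pi$, the measure $\tau(D)=(I\otimes V^*P(D))U_\pi(I\otimes W)$ on $H_\pi\otimes H$ is completely contractive, with $\tau(G)=A_\pi$ and $T_\tau=A_{\lambda\otimes\pi}$. Multiplication by $\pi(s)$ on $L^2(G,H_\pi)$ conjugates $\lambda\otimes I$ into $\lambda\otimes\pi$. Thus $T_\tau$ is idempotent, and the first part applies to $\tau$.
\end{proof}

\begin{lemma}\label{lem:essential}
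Let $T$ be an orthogonal projection on $L^2(G,H)$ commuting with $r$. The vectors $M_f\xi$, with $f\in C_0(G)$ and $\xi\in\Ran T$, have closed span $L^2(G,H_0)$ for a closed subspace $H_0\subseteq H$. If $T=T_\mu$, then $H_0$ reduces $\mu$, and $H_0^\perp$ is the common kernel of the values of $\mu$.
\end{lemma}

\begin{proof}
The closed span contains $\Ran T$ and reduces $r$ and $M$, so Theorem~\ref{thm:mackey}(b) gives $H_0$. If $p$ projects onto $H_0$, then $T=(I\otimes p)T(I\otimes p)$, and hence $\mu=p\mu p$. Conversely, if $\mu(\cdot)\eta=0$, then $L^2(G)\otimes\eta$ is orthogonal to $\Ran T$ and invariant under $M$. So $\eta\perp H_0$.
\end{proof}

The next two lemmas are standard; compare \cite{Ali,Cattaneo,Scutaru}.

\begin{lemma}\label{lem:covariant}
Let $Z$ be $G$ or $G\times G$, and let $u$ be a representation of $G$ on $L$. Let $\Omega$ be a positive $B(L)$-valued measure on $Z$ with $\Omega(Z)=I$ and $u(g)\Omega(k)u(g)^*=\Omega(R_gk)$. Write its minimal Naimark dilation as $\Omega(k)=S^*\Theta(k)S$. Then the dilation space carries a representation $v$ with
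\[
 v(g)S=Su(g),\qquad v(g)\Theta(k)v(g)^*=\Theta(R_gk).
\]
\end{lemma}

\begin{proof}
Define $v(g)\Theta(k)S\xi=\Theta(R_gk)Su(g)\xi$ for $k\in C_0(Z)$. This preserves inner products by covariance and is continuous in $g$. The vectors $\Theta(k)S\xi$ are total, and an approximate unit gives $v(g)S=Su(g)$.
\end{proof}

\begin{lemma}\label{lem:commutative}
The formula
\begin{equation}\label{eq:smear}
 Q(D)=\int_{\PP}\nu(D)\,dE(\nu)
\end{equation}
is a bijection from spectral measures on $\PP$ onto positive operator measures on $G$ with commuting values and $Q(G)=I$. An operator intertwines $Q$ and $Q'$ if and only if it intertwines $E$ and $E'$. Given a representation $u$, the triple $(L,u,E)$ is a system of imprimitivity if and only if $u(g)Q(f)u(g)^*=Q(R_gf)$ for all $g$ and $f$.
\end{lemma}

\begin{proof}
Put $\widehat f(\nu)=\nu(f)$ for $f\in C_0(G)$. Given $Q$, the map $\chi\mapsto\chi\circ Q$ sends the spectrum of the commutative algebra $C^*(I,Q(C_0(G)))$ continuously into $\mathcal S$. It induces a unital representation of $C(\mathcal S)$ with $\widehat f\mapsto Q(f)$. Let $E$ be its spectral measure.

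Monotone convergence for increasing nets of continuous functions gives $Q(D)=\int_{\mathcal S}\nu(D)\,dE(\nu)$ for open $D$. Dynkin's lemma extends this, with the measurability of the integrand, to all Borel $D$. Taking $D=G$ gives $E(\PP)=I$. Conversely, every $E$ defines such a $Q$.

The functions $\widehat f$ and $1$ generate $C(\mathcal S)$, which proves uniqueness and the assertion on intertwiners. The last assertion follows because $\widehat{R_gf}(\nu)=\widehat f(g^{-1}\cdot\nu)$.
\end{proof}

\section{Completely contractive idempotent measures}\label{sec:idempotents}

\subsection{The Toeplitz criterion}

\begin{theorem}\label{thm:toeplitz}
For a bounded operator $T$ on $L^2(G,H)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T=T_\mu$ for a completely contractive idempotent $\mu$.
\item[(ii)] $T$ is an orthogonal projection commuting with $r$, and the operators $TM_fT$, $f\in C_0(G)$, commute with one another.
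\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Use \eqref{eq:VW}. On $L^2(G)\otimes N$ put
\[
 \alpha(f)=M_f,\qquad \beta(f)=U_\lambda M_fU_\lambda^* .
\]
In the variables $s$ of $L^2(G)$ and $y$ of $P$, these are multiplication by $f(s)$ and by $f(y^{-1}s)$. Hence $\alpha$ and $\beta$ commute. Also
\begin{equation}\label{eq:ab}
 \bV M_f=\alpha(f)\bV,\qquad \bW M_f=\beta(f)\bW .
\end{equation}
By Lemma~\ref{lem:equality}, $T=\bV^*\bW=\bW^*\bV$ is an orthogonal projection and $S:=\bV T=\bW T$. Therefore
\begin{align*}
 TM_fTM_hT&=TM_f\bV^*\bW M_hT=S^*\alpha(f)\beta(h)S\\
 &=S^*\beta(h)\alpha(f)S=TM_h\bW^*\bV M_fT=TM_hTM_fT .
\end{align*}

(ii)$\Rightarrow$(i). Put $L=\Ran T$, $u=r|_L$ and $Q(f)=TM_f|_L$. Let $E$ correspond to $Q$ under Lemma~\ref{lem:commutative}. For $k\in C_0(G\times G)$ the function $\nu\mapsto(\nu\otimes\nu)(k)$ is continuous on $\mathcal S$, by uniform approximation with sums of elementary tensors. Thus
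\[
 \Omega(k)=\int(\nu\otimes\nu)(k)\,dE(\nu)
\]
is a positive operator measure on $G\times G$ with $\Omega(f\otimes h)=Q(f)Q(h)$. It has mass $I$ and is covariant. Take $(\Theta,S,v)$ from Lemma~\ref{lem:covariant}, extend $\Theta$ to $C_b(G\times G)$, and put
\[
 \alpha(f)=\Theta(f\otimes1),\qquad\beta(f)=\Theta(1\otimes f).
\]
Then $S^*\alpha(f)S=S^*\beta(f)S=Q(f)$. Consequently the formulas
\[
 \bV M_f\xi=\alpha(f)S\xi,\qquad \bW M_f\xi=\beta(f)S\xi\qquad(\xi\in L)
\]
define isometries on the space $L^2(G,H_0)$ of Lemma~\ref{lem:essential}. Extend them by zero on its orthogonal complement. They satisfy \eqref{eq:ab} and intertwine $r$ with $v$. For $\xi,\eta\in L$,
\[
 \langle\bW M_h\xi,\bV M_f\eta\rangle
 =\langle Q(\bar f)Q(h)\xi,\eta\rangle
 =\langle TM_h\xi,M_f\eta\rangle ,
\]
so $\bV^*\bW=T$.

By Theorem~\ref{thm:mackey}(b) we may identify $(v,\alpha)$ with $(r,M)$ on some $L^2(G,N)$. Then $\bV=I\otimes V$ for a contraction $V$. For $f\in C_0(G)$ the function $f^\sharp(s,t)=f(st^{-1})$ is invariant under every $R_g$. Hence $\Theta(f^\sharp)$ commutes with $v$ and $\alpha$, and so
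\[
 \Theta(f^\sharp)=I\otimes P(f)
\]
for a representation $P$ of $C_0(G)$ on $N$. It is nondegenerate, since $f_i^\sharp\to1$ locally uniformly along an approximate unit $(f_i)$. We regard $P$ as a spectral measure and form $U_\lambda$ from it.

We claim that $\Theta(k)$ is multiplication by $k(s,y^{-1}s)$. This holds for $k(s,t)=h(s)f(st^{-1})$, where both operators equal $M_h\otimes P(f)$. Such functions are total in $C_0(G\times G)$, because $(s,t)\mapsto(s,st^{-1})$ is a homeomorphism. The claim follows, and it extends to $C_b(G\times G)$. In particular $\beta(f)=U_\lambda M_fU_\lambda^*$.

Since $U_\lambda$ commutes with $r$, the contraction $U_\lambda^*\bW$ intertwines both $r$ and $M$. It is therefore $I\otimes W$, and
\[
 T=\bV^*\bW=(I\otimes V^*)U_\lambda(I\otimes W)=T_\mu,\qquad \mu=V^*P(\cdot)W .
\]
The measure $\mu$ is completely contractive, and it is idempotent by Lemma~\ref{lem:regular}.
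\end{proof}

\subsection{The classification on arbitrary locally compact groups}

Let $\mu$ be a completely contractive idempotent. Theorem~\ref{thm:toeplitz} and Lemma~\ref{lem:commutative} attach to it a system of imprimitivity $\Sigma(\mu)=(L,u,E)$ on $\PP$, where
\[
 L=\Ran T_\mu,\qquad u=r|_L,\qquad Q(f):=T_\mu M_f|_L=\int\nu(f)\,dE(\nu).
\]
We first describe the orbits of the action and compute this system for the measures \eqref{eq:model}.

\begin{lemma}\label{lem:proper}
The group $G$ acts properly on the locally compact space $\mathcal Y=\{\nu\in\mathcal S:\nu(G)>1/2\}$. Consequently each stabilizer $K_\nu$ is compact, each orbit is closed in $\mathcal Y$ and homeomorphic to $G/K_\nu$, and $\mathcal Y/G$ is locally compact Hausdorff.
\end{lemma}

\begin{proof}
The set $\mathcal Y$ is the union of the open subsets $\{\nu:\nu(f)>1/2\}$ of $\mathcal S$, where $f\in C_c(G)$ and $0\le f\le1$. Hence for each compact $\mathcal C\subseteq\mathcal Y$ there is a compact $C\subseteq G$ with $\nu(C)>1/2$ for all $\nu\in\mathcal C$. If $\nu$ and $g\cdot\nu$ both lie in $\mathcal C$, then $C$ and $Cg$ both have $\nu$-measure greater than $1/2$. Thus $g\in C^{-1}C$. This is properness, and the other assertions hold for all proper actions.
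\end{proof}

\begin{proposition}\label{prop:model}
Let $\nu\in\PP$, let $K$ be a closed subgroup of $K_\nu$, and let $\rho$ be a representation of $K$. Formula \eqref{eq:model}, with $K$ in place of $K_\nu$, defines an essential completely contractive idempotent. If $K=K_\nu$, its system is carried by the orbit $G\cdot\nu\cong G/K_\nu$ and is the system induced by $\rho$.
\end{proposition}

\begin{proof}
First let $\mu$ be given by the integral in \eqref{eq:model} on all of $L^2(G,\nu;H_\rho)$. It has the form \eqref{eq:factor} on $N=L^2(G\times G,\nu\otimes\nu;H_\rho)$, with
\[
 V\xi(x,y)=\xi(x),\qquad W\xi(x,y)=\xi(y),
\]
and $P(D)$ multiplication by $\mathbf1_D(xy^{-1})$. So $\mu$ is completely contractive. Consider the isometry
\[
 J:L^2(G,H_\rho)\to L^2\bigl(G,\nu;L^2(G,H_\rho)\bigr),\qquad (J\zeta)(x)=\lambda(x)\zeta .
\]
We have $(JJ^*F)(x)=\int\lambda(xy^{-1})F(y)\,d\nu(y)$, so $JJ^*=T_\mu$ by \eqref{eq:coeff}. Hence $\mu$ is idempotent.

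Suppose that $\mu(f)\xi=0$ for all $f\in C_c(G)$, and fix $x_0\in\supp\nu$. The integral in \eqref{eq:model} is continuous in $x$, so it vanishes at $x_0$. As $f$ is arbitrary, $\xi=0$. Thus $\mu$ is essential.

The values of $\mu$ commute with the unitaries $\xi\mapsto\rho(k)\xi(\,\cdot\,k)$, $k\in K$. Their fixed space $H_{\nu,\rho}$ therefore reduces $\mu$, which proves the first assertion.

The vector $J\zeta$ belongs to $L^2(G)\otimes H_{\nu,\rho}$ exactly when $\zeta(k\,\cdot\,)=\rho(k)\zeta$ for all $k\in K$. Moreover, $J$ intertwines right translations, and $J^*M_fJ$ is multiplication by
\[
 t\longmapsto\int f(yt)\,d\nu(y)=(t^{-1}\cdot\nu)(f).
\]
The unitary substitution $\zeta(t)\mapsto\Delta(t)^{-1/2}\zeta(t^{-1})$ turns this into the induced system of Theorem~\ref{thm:mackey}(a).
\end{proof}

\begin{theorem}[Operator Kawada--It\^o--Greenleaf theorem]\label{thm:classification}
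Let $G$ be a locally compact group. Every completely contractive idempotent is the direct sum of a zero measure and an essential one. Moreover:
\begin{enumerate}
\item[(a)] The assignment $\mu\mapsto\Sigma(\mu)$ is a bijection between unitary equivalence classes of essential completely contractive idempotents and of systems of imprimitivity on $\PP$. The map $X\mapsto(I\otimes X)|_L$ is a bijection between the corresponding spaces of intertwiners, and it preserves products and adjoints.
\item[(b)] Up to unitary equivalence, the irreducible completely contractive idempotents are exactly the measures $\mu_{\nu,\rho}$, with $\nu\in\PP$ and $\rho$ an irreducible representation of $K_\nu$. Two of them, $\mu_{\nu,\rho}$ and $\mu_{\nu',\rho'}$, are equivalent if and only if $\nu'=g\cdot\nu$ and $\rho'\cong\rho(g^{-1}\,\cdot\,g)$ for some $g\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:essential}.

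(a) Let $\mu,\mu'$ be essential. If $X$ intertwines them, \eqref{eq:intertwine} shows that $Y=(I\otimes X)|_L$ maps $L$ into $L'$ and intertwines $(u,Q)$ with $(u',Q')$. Products are preserved, and so are adjoints, since $T_\mu$ and $T_{\mu'}$ are self-adjoint. The identity $(I\otimes X)M_f\xi=M_fY\xi$ and Lemma~\ref{lem:essential} show that $Y$ determines $X$.

Conversely, let $Y$ intertwine the two systems. Then $Y^*Y$ commutes with $Q$. For $f_1,\dots,f_m\in C_0(G)$ the operator matrix $[Q(\bar f_jf_i)]_{j,i}$ is positive. So for $\xi_i\in L$,
\[
 \Bigl\|\sum_iM_{f_i}Y\xi_i\Bigr\|^2
 =\sum_{i,j}\langle Q(\bar f_jf_i)Y^*Y\xi_i,\xi_j\rangle
 \le\|Y\|^2\Bigl\|\sum_iM_{f_i}\xi_i\Bigr\|^2 .
\]
Thus $M_f\xi\mapsto M_fY\xi$ extends to a bounded operator on $L^2(G,H)$. It agrees with $Y$ on $L$ and intertwines $r$ and $M$, so it has the form $I\otimes X$. Finally,
\[
 T_{\mu'}(I\otimes X)M_f\xi=Q'(f)Y\xi=YQ(f)\xi=(I\otimes X)T_\mu M_f\xi ,
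\]
so $X$ intertwines $\mu$ and $\mu'$. In particular, equivalent systems come from equivalent measures.

Now let $(L,u,E)$ be any system on $\PP$, and define $Q$ by \eqref{eq:smear}. Lemma~\ref{lem:covariant} and Theorem~\ref{thm:mackey}(b) give an isometry $S:L\to L^2(G,H)$, for some $H$, with $r(g)S=Su(g)$ and $S^*M_fS=Q(f)$. The projection $T=SS^*$ commutes with $r$, and the operators $TM_fT=SQ(f)S^*$ commute. By Theorem~\ref{thm:toeplitz}, $T=T_\mu$. Minimality of the dilation makes $\mu$ essential, and $S$ identifies the given system with $\Sigma(\mu)$.

(b) An irreducible $\mu$ is essential. By (a), an essential $\mu$ is irreducible exactly when $\Sigma(\mu)$ has scalar commutant. Let $(L,u,E)$ have scalar commutant, and regard $E$ as a measure on $\mathcal Y$. Integrating functions in $C_0(\mathcal Y/G)$ against $E$ gives a nondegenerate representation with values in the commutant. It is therefore evaluation at one orbit $G\cdot\nu$.

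If a compact set $\mathcal C\subseteq\mathcal Y$ misses this orbit, some nonnegative function in $C_0(\mathcal Y/G)$ equals one on the image of $\mathcal C$ and vanishes at $G\cdot\nu$. Thus $E(\mathcal C)=0$. By regularity $E$ is carried by $G\cdot\nu$, and $\nu\in\PP$ because $E(\PP)=I$.

Theorem~\ref{thm:mackey}(a), Proposition~\ref{prop:model} and part (a) now give $\mu\cong\mu_{\nu,\rho}$ with $\rho$ irreducible. They also show that every such measure is irreducible. The orbit is determined by $E$, and the class of $\rho$ is determined once a base point is fixed. Moving the base point from $\nu$ to $g\cdot\nu$ conjugates $K_\nu$ and $\rho$ by $g$.
\end{proof}

\begin{corollary}[Matrix Greenleaf theorem]\label{cor:matrix}
An $M_n$-valued measure is a completely contractive idempotent if and only if it is unitarily equivalent to a direct sum of a zero block and of blocks \eqref{eq:block}. In each block one may take $\rho$ irreducible and $K=K_\nu$, where $\nu=\sum_ip_i\,\delta_{x_i}*m_K$. The pairs $(\nu,\rho)$ are then unique up to order and the equivalence of Theorem~\ref{thm:classification}(b).
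\end{corollary}

\begin{proof}
The essential part is a finite direct sum of irreducible summands, whose classes and multiplicities are unique. It remains to identify the finite-dimensional $\mu_{\nu,\rho}$. Put $K=K_\nu$.

Let $x_1,\dots,x_m\in\supp\nu$ lie in distinct cosets $x_iK$. Fix $0\ne a\in H_\rho$ and nonnegative $h_i\in C_c(G)$ with $h_i(x_i)>0$. If $h_i$ is supported close enough to $x_i$, the continuous functions
\[
 \xi_i(x)=\int_Kh_i(xk)\rho(k)a\,dm_K(k)
\]
have disjoint supports and satisfy $\xi_i(x_i)\ne0$. They belong to $H_{\nu,\rho}$, so $m\le n$. Hence $\nu=\sum_ip_i\,\delta_{x_i}*m_K$ is a finite sum.

For a measure $\nu$ of this form and any compact $K$, the map $\xi\mapsto(\sqrt{p_i}\,\xi(x_i))_i$, applied to the continuous representative of $\xi$, is unitary from $H_{\nu,\rho}$ onto $H_\rho^m$. Since
\[
 (\mu_{\nu,\rho}(f)\xi)(x_i)=\sum_jp_j\int_Kf(x_ikx_j^{-1})\rho(k)\xi(x_j)\,dm_K(k),
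\]
it carries $\mu_{\nu,\rho}$ to \eqref{eq:block}. The converse follows from Proposition~\ref{prop:model}.
\end{proof}

\begin{example}
The measure \eqref{eq:Z} corresponds to $\nu=\frac12(\delta_0+\delta_1)$. On $G=\mathbb R$ all stabilizers are trivial, so the irreducible idempotents are parametrized by probability measures modulo translation. A Gaussian $\nu$ gives an infinite-dimensional one. By contrast, $\delta_0$ is the only nonzero scalar idempotent on $\mathbb R$.
\end{example}

\begin{remark}[Sharpness]\label{rem:sharp}
The idempotent $\delta_e\otimes\left(\begin{smallmatrix}1&\varepsilon\\0&0\end{smallmatrix}\right)$ has completely bounded norm $\sqrt{1+\varepsilon^2}$, and its convolution operator is not self-adjoint. So the constant one cannot be increased.

Ordinary contractivity gives no rigidity at all. Let $\mu$ be any matrix idempotent on $G$, with total variation $|\mu|$. Let $\rho$ be an irreducible $d$-dimensional representation of a finite group $F$. Schur orthogonality gives $\|\int f\rho\,dm_F\|\le d^{-1/2}\|f\|_\infty$. Hence the idempotent $\mu'=\mu\otimes\rho\,m_F$ on $G\times F$ is contractive as soon as $d\ge|\mu|(G)^2$. Testing on the matrix functions $f(x)\otimes\bar\rho(k)$ gives $\|\mu'\|_{cb}\ge\|\mu\|_{cb}$, because $\int\bar\rho\otimes\rho\,dm_F$ is a nonzero projection. Thus every matrix idempotent is a tensor factor of a contractive one, which need not be completely contractive.
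\end{remark}

\subsection{Positive idempotents with arbitrary coefficients}

For every representation $\pi$, the map $\nu\mapsto\pi(\nu)$ is strongly continuous on $\PP$. Indeed, given $\nu_0$ and $\varepsilon>0$, choose $h\in C_c(G)$ with $0\le h\le1$ and $\nu_0(h)>1-\varepsilon$. Near $\nu_0$, the vector $\pi(\nu)a$ is within $\varepsilon\|a\|$ of $\int h(y)\pi(y)a\,d\nu(y)$. The latter is continuous in $\nu$, since the integrand lies in $C_0(G,H_\pi)$.

It follows that $\{\nu\in\PP:\lambda(\nu)^2=\lambda(\nu)\}$ is closed in $\PP$. By the scalar Kawada--It\^o theorem it consists of the measures $m_K$. We identify it with the set $\mathcal K(G)$ of compact subgroups, which thereby acquires a topology.

\begin{theorem}\label{thm:positive}
A positive $B(H)$-valued measure $\mu$ on a locally compact group is idempotent if and only if
\[
 \mu(D)=\int_{\mathcal K(G)}m_K(D)\,dE(K)\qquad(D\subseteq G\text{ Borel})
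\]
for a regular projection-valued measure $E$ on $\mathcal K(G)$. The measure $E$ is unique, has total mass $\mu(G)$, and takes its values in the von Neumann algebra generated by $\mu$. In particular, that algebra is commutative.
\end{theorem}

\begin{proof}
Let $\mu$ be a positive idempotent. The trivial representation shows that $\mu(G)$ is a projection, and $0\le\mu(D)\le\mu(G)$. Passing to its range, we may assume $\mu(G)=I$. Then $\mu$ is essential and completely contractive, and we take $V=W$ in \eqref{eq:factor}.

Put $T=T_\mu$ and $B_f=\bV^*\beta(f)\bV$, in the notation of the first half of the proof of Theorem~\ref{thm:toeplitz}. Thus $B_f$ is multiplication by the norm-continuous function $s\mapsto\int f(y^{-1}s)\,d\mu(y)$. Since $\bW T=\bV T$,
\[
 TM_fT=\bV^*\beta(f)\bW T=B_fT .
\]
Therefore $B_fB_hT=TM_fTM_hT$, and $[B_f,B_h]T=0$ by Theorem~\ref{thm:toeplitz}. This commutator commutes with all scalar multiplication operators, so it vanishes by Lemma~\ref{lem:essential}. Evaluating at $s=e$ shows that the values of $\mu$ commute.

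Lemma~\ref{lem:commutative} now gives a unique spectral measure $E$ on $\PP$, acting on $H$ and lying in the von Neumann algebra of $\mu$, with $\mu(D)=\int\nu(D)\,dE(\nu)$. Split $H$ into cyclic subspaces $L^2(\PP,\omega_\iota)$ for $E$. By \eqref{eq:coeff}, $A_\pi$ acts on $L^2(\PP,\omega_\iota;H_\pi)$ as multiplication by $\pi(\nu)$.

Hence, for each $a\in L^2(G)$, the closed set $\{\nu\in\PP:\lambda(\nu)^2a=\lambda(\nu)a\}$ has full $\omega_\iota$-measure. Since $\omega_\iota$ is Radon, so does the intersection of these sets, which is $\mathcal K(G)$. Conversely, if $E$ is carried by $\mathcal K(G)$, the same description of $A_\pi$ shows that $A_\pi^2=A_\pi$.
\end{proof}

The integral cannot be replaced by a sum. For $G=SO(3)$ and $H=L^2(S^2)$, let $\mu(D)$ be multiplication by $x\mapsto m_{K(x)}(D)$, where $K(x)$ is the stabilizer of $x\in S^2$. Then $E$ has no atoms.

\section{Positive matrix idempotents on topological groups}\label{sec:topological}

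Now let $G$ be a Hausdorff topological group. Measures are finite Borel measures that are inner regular with respect to compact sets. Convolution is the image of the Radon product under multiplication, and Fubini's theorem holds for bounded Borel functions \cite[Ch.~2]{BCR}. We use Tortrat's theorem \cite{Tortrat}: an idempotent Radon probability on $G$ is the Haar measure of a compact subgroup.

For positive measures $\alpha,\beta$, the Hellinger affinity is
\[
 \mathfrak a(\alpha,\beta)=\int\sqrt{d\alpha\,d\beta}=\inf_f\tfrac12\bigl(\alpha(f)+\beta(1/f)\bigr).
\]
By Lusin's theorem, $f$ may be restricted to positive continuous functions that are bounded and bounded away from zero. The affinity vanishes exactly when $\alpha\perp\beta$. The formula shows that $y\mapsto\mathfrak a(\delta_y*\alpha,\beta)$ is upper semicontinuous, hence Borel.

Let $\mu$ be a positive $M_n$-valued measure with $\mu*\mu=\mu$ and $\mu(G)=I_n$. Put $\kappa=n^{-1}\tr\mu$ and write $d\mu=w\,d\kappa$, with $w$ Borel, $w\ge0$ and $\tr w=n$ everywhere. The symmetric kernel $k(y,z)=n^{-1}\tr(w(y)w(z))$ satisfies
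\begin{equation}\label{eq:kernel}
 0\le k\le n,\qquad \int k(y,z)\,d\kappa(y)=1,\qquad
 \iint F(yz)k(y,z)\,d\kappa(y)\,d\kappa(z)=\kappa(F)
\end{equation}
for bounded Borel $F$. The last identity is the trace of $\mu*\mu=\mu$.

\begin{lemma}\label{lem:entropy}
For $\kappa$-almost every $y$, the measures $\delta_y*\kappa$ and $\kappa$ are not mutually singular.
\end{lemma}

\begin{proof}
Let $\mathcal U$ consist of the bounded real functions $h$ on $G$ with $\sup_g|h(gx)-h(g)|\to0$ as $x\to e$. These uniformly continuous functions separate disjoint compact sets. Call a family $(h_y)_{y\in G}$ in $\mathcal U$ \emph{simple} if $y\mapsto h_y$ is constant on the cells of a finite Borel partition. For such a family put
\[
 \Lambda(h)=\iint h_y(yz)\,k(y,z)\,d\kappa(y)\,d\kappa(z).
\]
The first two steps bound the mutual information of $y$ and $yz$, in its Donsker--Varadhan variational form.

\emph{Step 1. If $\int e^{h_y(x)}\,d\kappa(y)=1$ for all $x$, then $\Lambda(h)\le\log n$.}

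The formula $d(x,x')=\sup_{y,g}|h_y(gx)-h_y(gx')|$ defines a bounded continuous left-invariant pseudometric. For integers $\ell\ge0$ and Radon probabilities $q$, put
\[
 \Gamma_\ell q(x)=\int e^{-\ell d(x,a)}\,dq(a),\qquad
 \Phi_\ell=\inf_q\int-\log\Gamma_\ell q\,d\kappa .
\]
Then $\Phi_0=0$ and $0\le\Phi_\ell=o(\ell)$. Indeed, choose a compact set of $\kappa$-measure at least $1-\varepsilon$ and a finite $\varepsilon$-net in it, with $m$ points. The uniform measure on the net gives $\Phi_\ell\le\log m+\ell\varepsilon(1+\sup d)$.

Given $q$, let $q'$ be the image of the probability measure $e^{h_y(a)}\,d\kappa(y)\,dq(a)$ under $(y,a)\mapsto y^{-1}a$. We have $d(z,y^{-1}a)=d(yz,a)$ and $h_y(a)\ge h_y(yz)-d(yz,a)$. Together with $k\le n$, this gives
\[
 \Gamma_\ell q'(z)\ge\int e^{h_y(yz)}\,\Gamma_{\ell+1}q(yz)\,d\kappa(y)
 \ge\frac1n\int e^{h_y(yz)}\,\Gamma_{\ell+1}q(yz)\,k(y,z)\,d\kappa(y).
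\]
By Jensen's inequality,
\[
 -\log\Gamma_\ell q'(z)\le\log n-\int\bigl(h_y(yz)+\log\Gamma_{\ell+1}q(yz)\bigr)k(y,z)\,d\kappa(y).
\]
Integrate in $z$, use the last identity in \eqref{eq:kernel}, and take the infimum over $q$. We obtain
\[
 \Lambda(h)-\log n\le\Phi_{\ell+1}-\Phi_\ell .
\]
Summation gives $\ell(\Lambda(h)-\log n)\le\Phi_\ell=o(\ell)$, as required.

\emph{Step 2. If $\kappa(e^{h_y})=1$ for all $y$, then $\Lambda(h)\le\log n$.}

Put $Z(x)=\int e^{h_y(x)}\,d\kappa(y)$. Then $\log Z\in\mathcal U$ and $\kappa(Z)=1$. Step~1 applies to the family $h_y-\log Z$. By \eqref{eq:kernel} and Jensen's inequality,
\[
 \Lambda(h)=\Lambda(h-\log Z)+\kappa(\log Z)\le\log n .
\]

\emph{Step 3.} Suppose that the lemma fails. By Lusin's theorem there is a compact set $C$ with $\kappa(C)>0$ such that $w|_C$ is continuous and $\delta_y*\kappa\perp\kappa$ for all $y\in C$. For $y\in C$ the probability measure $\sigma_y=\delta_y*(k(y,\cdot)\kappa)$ is singular to $\kappa$. Moreover, $y\mapsto\sigma_y(h)$ is continuous on $C$ for each $h\in\mathcal U$.

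Fix $A>0$ and $y\in C$. Take disjoint compact sets carrying all but $\varepsilon$ of $\sigma_y$ and of $\kappa$, respectively. Choose $h\in\mathcal U$ with $0\le h\le A+1$, equal to $A+1$ on the first set and to zero on the second. For small $\varepsilon$ we get $\sigma_y(h)-\log\kappa(e^h)>A$. After subtracting a constant, $\kappa(e^h)=1$ and $\sigma_y(h)>A$.

This inequality persists on a neighbourhood of $y$ in $C$. A finite subcover, together with $h_y=0$ off $C$, gives a simple family as in Step~2 with $\Lambda(h)\ge A\kappa(C)$. For large $A$ this is a contradiction.
\end{proof}

\begin{theorem}\label{thm:topological}
Let $G$ be any Hausdorff topological group. A positive $M_n$-valued Radon measure $\mu$ satisfies $\mu*\mu=\mu$ if and only if
\[
 \mu=\sum_{j=1}^rm_{K_j}\otimes E_j
\]
for distinct compact subgroups $K_j$ and pairwise orthogonal nonzero projections $E_j$. The pairs $(K_j,E_j)$ are unique up to order.
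\end{theorem}

\begin{proof}
Every such sum is clearly a positive idempotent. For the converse, $\mu(G)$ is a projection, so we may assume $\mu(G)=I_n$ and use the notation above.

Call a unitary representation \emph{weakly Borel} if its coefficients are Borel functions; continuity is not required. This class is closed under finite direct sums, tensor products and conjugation. Its coefficients therefore form a unital self-adjoint algebra $\mathcal B$. Let $\mathcal N$ be the weak-$*$ closure of $\mathcal B$ in $L^\infty(\kappa)$.

\emph{The matrices $\mu(c)$, $c\in\mathcal N$, commute.} Here we follow the tensor product argument of \cite{Jabbari}. For weakly Borel $\pi$, define $A_\pi=\int\pi(y)\otimes w(y)\,d\kappa(y)$ weakly. Fubini's theorem gives $A_\pi^2=A_\pi$. Since $\int w\,d\kappa=I_n$, the Cauchy--Schwarz inequality gives $\|A_\pi\|\le1$. So $A_\pi$ is an orthogonal projection. If $A_\pi\zeta=\zeta$, then
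\[
 \int\bigl\|\bigl((\pi(y)-I)\otimes w(y)^{1/2}\bigr)\zeta\bigr\|^2d\kappa(y)
 =2\|\zeta\|^2-2\operatorname{Re}\langle A_\pi\zeta,\zeta\rangle=0 .
\]
Hence $(\pi(y)\otimes w(y))\zeta=(I\otimes w(y))\zeta$ for almost every $y$.

For two weakly Borel representations put $P_1=A_{\pi\otimes I}$, $P_2=A_{I\otimes\pi'}$ and $R=A_{\pi\otimes\pi'}$. The last identity gives $RP_2=P_1P_2$ and $RP_1=P_2P_1$. Taking adjoints, $P_1R=P_1P_2$, and so
\[
 (P_1P_2)^2=(P_1R)(RP_2)=P_1(RP_2)=P_1P_2 .
\]
Being a contractive idempotent, $P_1P_2$ is self-adjoint. Thus $P_1P_2=P_2P_1$. Taking coefficients gives $[\mu(c),\mu(c')]=0$ for $c,c'\in\mathcal B$. By weak-$*$ continuity the same holds on $\mathcal N$.

\emph{We have $\mathcal N=L^\infty(\kappa)$.} Let $\mathcal H$ be the Hilbert space of half-densities on $G$. Its elements are the symbols $f\sqrt\alpha$, where $\alpha$ is a positive Radon measure and $f\in L^2(\alpha)$, with the identification $f\sqrt\alpha=f\sqrt{d\alpha/d\beta}\,\sqrt\beta$ for $\alpha\ll\beta$. Left translation is a unitary representation $\pi_0$ on $\mathcal H$. The vectors $\sqrt\alpha$ span $\mathcal H$, and
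\[
 \langle\pi_0(y)\sqrt\alpha,\sqrt\beta\rangle=\mathfrak a(\delta_y*\alpha,\beta).
\]
So $\pi_0$ is weakly Borel, and these functions belong to $\mathcal B$.

Let $C_0,C_1$ be disjoint compact sets. Every point has a closed neighbourhood $O$ such that $OO^{-1}$ misses $C_0^{-1}C_1$. Hence $\kappa$ is carried by countably many compact sets $D_j$ with $C_0D_j\cap C_1D_j=\emptyset$. Put
\[
 c_j(y)=\mathfrak a\bigl(\delta_y*(\mathbf1_{D_j}\kappa),\,\mathbf1_{C_0D_j}\kappa\bigr),
 \qquad B=\bigcup_j\{c_j>0\}.
\]
Then $\mathbf1_B\in\mathcal N$, and $B$ misses $C_1$. For $y\in C_0$ we have $c_j(y)=\mathfrak a(\delta_y*(\mathbf1_{D_j}\kappa),\kappa)$. If all these numbers vanish, then $\delta_y*\kappa\perp\kappa$. By Lemma~\ref{lem:entropy}, $B$ contains almost every point of $C_0$.

Given a Borel set $D$, choose $C_0\subseteq D$ and $C_1\subseteq G\setminus D$ whose union has measure close to one. Then $\mathbf1_B$ is close to $\mathbf1_D$ in $L^1(\kappa)$. Therefore $\mathbf1_D\in\mathcal N$.

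We conclude that the values of $\mu$ commute. In a common orthonormal eigenbasis, the diagonal entries are idempotent probability measures. By Tortrat's theorem they are Haar measures of compact subgroups, and grouping equal subgroups gives the decomposition. It is unique, because the space $\{\xi:\mu(\cdot)\xi=m_K(\cdot)\xi\}$ equals $\Ran E_j$ when $K=K_j$ and is zero for every other compact subgroup $K$.
\end{proof}

\end{document}
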